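\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PS}{\mathrm{PS}}

\title{Necessarily Pareto Optimal Matchings\\ in Polylogarithmically Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer must match $n$ agents to $n$ objects and can learn the agents' rankings only by asking questions. Known methods for eliciting a necessarily Pareto optimal (NPO) matching either take polynomially much information from an agent or need polynomially many rounds of interaction. We show that both costs can be avoided. An NPO matching can be elicited in $\mathrm{polylog}(n)$ expected rounds, with each agent answering one yes/no question per round. With $\mathrm{poly}(\log n/\varepsilon)$ rounds, the matching can also leave each agent at least as well off as under any given matching with probability $1-\varepsilon$, or give each agent her probabilistic serial utility up to an additive $\varepsilon$. Pareto optimality is always exact. Conversely, $\Omega(\log n/\log\log n)$ rounds are needed even with arbitrary messages of polylogarithmic length. Our method also gives a deterministic parallel algorithm for Pareto optimal matching with polylogarithmic depth and near-linear work.
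\end{abstract}

\section{Introduction}

Rules for allocating indivisible objects usually take complete preference rankings as input. In a large market, collecting these rankings can be the main obstacle to using the rule. Consider a university that assigns thousands of dormitory rooms. It can ask every student to rank every room. Alternatively, it can call the students one at a time and let each pick her favorite remaining room. The first procedure asks a great deal of each student. The second, serial dictatorship, asks very little, but each student must wait for everyone ahead of her.

Hosseini, Menon, Shah, and Sikdar~\cite{HMSS} proposed eliciting only enough information to find a matching that is \emph{necessarily Pareto optimal} (NPO), that is, Pareto optimal whatever the unrevealed preferences may be. Their agents reveal rankings from the top, one object at a time. In that model even an omniscient algorithm can need $\Omega(n^2)$ queries, as their characterization of NPO matchings shows when all rankings are identical. Peters~\cite{Peters} allowed the designer to ask for an agent's favorite object in a given set. Then $n-1$ queries suffice, but his algorithm is serial dictatorship and takes $n-1$ rounds.

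Some such tradeoff might seem unavoidable. Every Pareto optimal matching is the outcome of a serial dictatorship~\cite{AS}, and one overlooked trading cycle, of any length, destroys optimality. This leads to our main question.

\begin{quote}
\emph{Can an exactly Pareto optimal matching be elicited with few questions per agent and few rounds of interaction at the same time? If so, can it also be fair?}
\end{quote}

\subsection{Our Results}

We answer both questions positively. We use yes/no queries of the form ``does the set $S$ contain an object that you like at least as much as $o$?'' In a round, each agent receives at most one query.

Our main result (Theorem~\ref{thm:main}) is that an NPO matching can be elicited in $\mathrm{polylog}(n)$ expected rounds on every preference profile. In fact, the designer may start from any matching $M^0$, such as the current allocation. In $O(\varepsilon^{-4}\log^{15}n)$ expected rounds she obtains an NPO matching in which each agent is at least as well off as in $M^0$ with probability at least $1-\varepsilon$. To our knowledge, no subpolynomial number of rounds was known for exact Pareto optimality with polylogarithmic communication per agent, for any type of query. When the rankings are given explicitly, the method runs deterministically in polylogarithmic depth and near-linear work (Corollary~\ref{cor:pram}).

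We next consider the probabilistic serial rule~\cite{BM}, a standard benchmark for fair assignment. In $\mathrm{poly}(\log n/\varepsilon)$ rounds we elicit a random NPO matching under which, for every agent and every $k$, the probability of receiving one of her top $k$ objects is at least its value under that rule, minus $\varepsilon$ (Theorem~\ref{thm:ps}).

Finally, any $r$-round protocol for Pareto optimal matching needs messages of $\Omega(n^{1/(2r+1)}/r^4)$ bits, whatever questions it asks (Theorem~\ref{thm:lb}). With polylogarithmic messages, the round complexity of Pareto optimality is therefore $(\log n)^{\Theta(1)}$.

\subsection{Related Work}

The works closest to ours~\cite{HMSS,Peters} compare the total number of queries with that of an omniscient algorithm. They do not limit adaptivity. Zheng and Garg~\cite{ZG} study house allocation in parallel and distributed models. For complete rankings they obtain $\widetilde O(n)$ parallel time with $O(n^2)$ processors, and $O(\sqrt n)$ rounds in the congested clique. They also obtain polylogarithmic depth through minimum-weight perfect matching, with work polynomially larger than the input.

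Dobzinski, Nisan, and Oren~\cite{DNO} initiated the study of how much interaction matching markets need. They showed that logarithmically many rounds give an approximately maximum matching. Lower bounds for such approximations are due to Alon et al.~\cite{ANRW} and to Braverman and Oshman~\cite{BO}, who proved a bound of $\Omega(\log n/\log\log n)$. Our lower bound adapts the approach of the latter paper. Exact bipartite matching can be solved with near-linear communication~\cite{BBEMN}, but the known protocols with such communication use polynomially many rounds. Thus, minimizing the sum of ranks does not answer our question, and minimizing it approximately does not give Pareto optimality.

Our algorithm uses several established ideas. These include forward and reverse auctions~\cite{DGS,BCT}, their implementation through maximal matchings~\cite{ALT,LKK}, and scaling~\cite{Gabow}. Repeatedly shrinking an aggregate error to obtain a guarantee for every constraint is the idea behind algorithms for fair cuts~\cite{LNPS,LL}. Releasing spare capacity in installments appears in parallel flow algorithms~\cite{CMPS}. We use these tools to compute prices that support an assignment \emph{exactly}, moving all error into the supplies of the objects. We then show that, for strict rankings, this error can be removed without losing optimality.

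\section{Preliminaries}

There is a set $N=\{a_1,\dots,a_n\}$ of agents and a set $O$ of $n$ objects. Agent $a_i$ has a strict ranking $\succ_i$ of $O$, and $k\succeq_i j$ means that $k\succ_i j$ or $k=j$. A matching is a bijection $M:N\to O$. It is \emph{Pareto optimal} if there is no $M'\ne M$ with $M'(a_i)\succeq_i M(a_i)$ for all $i$. Equivalently, it has no \emph{trading cycle}: a cycle of agents, each of whom prefers the next agent's object to her own.

\subsection{Query model and elicitation}

\begin{definition}[queries and rounds]
For $o\in O$ and $S\subseteq O$, the query $\mathcal Q(a_i,o,S)$ asks whether some $k\in S$ satisfies $k\succeq_i o$. In one \emph{round}, an algorithm sends at most one query to each agent. The queries may depend on the answers from earlier rounds and on random bits.
\end{definition}

Each such query can be answered by at most one set-compare query of~\cite{Peters}, namely by asking for the favorite object in $S\cup\{o\}$ when $o\notin S$. Given an ordering of $S$, binary search finds its first object $k\succeq_i o$ with $O(\log n)$ queries. A random ordering gives a uniformly random such object.

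\begin{definition}[necessary Pareto optimality]
A matching is \emph{NPO} with respect to a set of answered queries if it is Pareto optimal under every profile consistent with the answers.
\end{definition}

Our algorithms never err: on every profile, every halting execution returns a Pareto optimal matching. Their output is then NPO, because with the same random bits every consistent profile produces the same execution.

Queries with $|S|=1$ are pairwise comparisons, so all rankings can be learned in $O(n\log n)$ rounds. We do this if $n$ is below a sufficiently large constant or if the claimed round bound exceeds $n^2$. With full information, our upper bounds follow from the top trading cycles and probabilistic serial rules. This convention lets us assume the conditions of the form $C\le n^2$ that appear below.

\subsection{Tokens}

We represent each agent by several \emph{tokens}. A token $u$ has its agent's ranking, denoted $\succ_u$. We also use \emph{dummy tokens}, which belong to no agent. An \emph{assignment} $f$ maps tokens to objects, and the \emph{load} $\ell_f(j)$ is the number of tokens at object $j$. A partial assignment may leave tokens unassigned. We write $x_+=\max\{x,0\}$ and fix
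\[
L=\lceil\log_2 n\rceil,\qquad T=4L,\qquad D=12L,\qquad \Delta=DT=48L^2.
\]

\section{Necessarily Pareto optimal matchings}

This section proves our main result.

\begin{theorem}\label{thm:main}
Given a matching $M^0$ and $\varepsilon\in(0,1)$, one can elicit an NPO matching $M$ in $O(\varepsilon^{-4}\log^{15}n)$ expected rounds such that, for every agent $a_i$,
\[
\Pr[M(a_i)\succeq_i M^0(a_i)]\ge 1-\varepsilon.
\]
The algorithm runs in expected polynomial time.
\end{theorem}

In Section~\ref{sec:prices}, we find exact prices for a market with values in $\{0,1\}$ while changing each load by at most $T$. In Section~\ref{sec:cycles}, we apply this $D$ times to eliminate all trading cycles among tokens. In Section~\ref{sec:elicit}, we extract a matching.

\subsection{Computing exact prices with approximate loads}\label{sec:prices}

A \emph{binary market} consists of a set $U$ of tokens and an initial assignment $e$. Each token $u$ has an acceptable set $A_u\subseteq O$ containing $e(u)$, and values $w_u:A_u\to\{0,1\}$. At prices $p$, token $u$ \emph{demands} the objects that maximize $w_u(j)-p_j$ over $A_u$.

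We know $e$ and access the rest of the market by probes. A \emph{probe} of $u$ on $S\subseteq O$ returns the maximum of $w_u$ on $S\cap A_u$, or $-\infty$ if this set is empty. In a \emph{probe round}, every token may be probed once.

\begin{lemma}\label{lem:prices}
Consider a binary market whose loads $c_j=\ell_e(j)$ satisfy $T<c_j\le C\le n^2$. In $O(C^3L^5)$ expected probe rounds, one can find integer prices $p$ and an assignment $f$ such that every token $u$ demands $f(u)$, and $|\ell_f(j)-c_j|\le T$ for every object $j$.
\end{lemma}

We first sketch the idea. An auction quickly places most tokens but can be slow to place the last few. We therefore work in phases and allow every object one more unit of error in each phase. This fresh allowance confines the auction to a set of objects whose size is proportional to the remaining error. As a result, the auction makes fast progress, and rounding its approximate prices to exact ones disturbs few tokens.

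\paragraph{States.}
A \emph{state} consists of integer prices $p$ and a partial assignment $f$ in which every assigned token demands its object. Let $\alpha$ be the number of unassigned tokens, and let
\[
\delta_t=\sum_{j\in O}(c_j-t-\ell_f(j))_+.
\]
After phase $t$ we will have a state with $\ell_f(j)\le c_j+t$ for all $j$. Its \emph{defect} is $\alpha+\delta_t$. Algorithm~\ref{alg:prices} halves the defect in each phase, using two auctions that we now describe.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State $p\gets 0$; $f\gets$ the empty assignment
\For{$t=1,\dots,T$}
  \State $h\gets\alpha+\delta_{t-1}$; \textbf{if} $h=0$ \textbf{then return} $(p,f)$
  \State run the forward auction until at most $h/8$ bidders remain; round the prices
  \State run the reverse auction until at most $h/8$ bidders remain; round the prices
\EndFor
\State \Return $(p,f)$
\end{algorithmic}
\caption{Exact prices for a binary market.}\label{alg:prices}
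\end{algorithm}

\paragraph{Auctions.}
At the start of an auction in phase $t$, we divide each object into \emph{slots} and put its current tokens in distinct slots.
\begin{itemize}
\item In the \emph{forward auction}, object $j$ has $c_j+t$ slots. The \emph{bidders} are the unassigned tokens.
\item In the \emph{reverse auction}, object $j$ starts with $\max\{\ell_f(j),c_j-t\}$ slots. The bidders are the empty slots. When a slot of $j$ is vacated, it is deleted if $j$ has more than $c_j-t$ slots, and otherwise it becomes a bidder. Slots vacated together are processed one by one. The number of bidders always equals $\delta_t$.
\end{itemize}
Every object always has between $1$ and $2C$ slots.

Let $W=128C+1$. Each token and slot has an integer \emph{potential}. Initially, $y_v=Wp_j$ for a slot $v$ of $j$, and $y_u=W\max_{k\in A_u}(w_u(k)-p_k)$ for a token $u$. Join $u$ to every slot $v$ of every $j\in A_u$. The \emph{slack} of this edge is $y_u+y_v-Ww_u(j)$, and the edge is \emph{tight} if its slack is zero. One \emph{step} of either auction is as follows.
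\begin{enumerate}
\item Find a maximal matching among the tight edges incident to bidders.
\item For each selected edge $(x,z)$ with bidder $x$, release the current partner of $z$, if any. Pair $x$ with $z$ and increase $y_z$ by one.
\item For each bidder $x$ not covered in (1), decrease $y_x$ by one.
\end{enumerate}
Released vertices start bidding in the next step. In the forward auction, the first time any slots of an object are selected, we ensure that one of the selected slots is empty. This is possible because the object has an empty slot and its slots are still interchangeable in the graph of tight edges.

All slacks remain nonnegative: if $y_x$ decreases, then by maximality the potential of every tight neighbor of $x$ increases. Each paired edge has slack at most one, since its slack is zero if it was present initially, is one if it was created in a step, and does not change while the pair lasts.

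Let $P_j$ be the minimum potential of a slot of $j$. If token $u$ is at $j$ and $k\in A_u$, then $y_u+P_j\le Ww_u(j)+1$ and $y_u+P_k\ge Ww_u(k)$. Hence
\begin{equation}\label{eq:cs}
P_k\ge P_j-1+W\bigl(w_u(k)-w_u(j)\bigr).
\end{equation}

\paragraph{Rounding.}
Choose $s\in\{1,\dots,W-1\}$ to minimize the number of objects $j$ for which $W$ divides $P_j+s$. Unassign all tokens at those objects, and set $p_j=\lfloor(P_j+s)/W\rfloor$ for every $j$. If a token $u$ remains at $j$, then $\lfloor(P_j+s-1)/W\rfloor=p_j$. Thus \eqref{eq:cs} gives $p_k\ge p_j+w_u(k)-w_u(j)$ for all $k\in A_u$, and we again have a state.

\medskip
The analysis consists of three claims.

\begin{claim}\label{clm:local}
In each auction, at most $16Ch$ vertices ever change potential. The subsequent rounding unassigns at most $h/16$ tokens.
\end{claim}

\begin{proof}
Call an object \emph{touched} once one of its slots bids, gains a token, or loses a token. Each successful bidder creates at most one new bidder, so the number of bidders never increases.

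The forward auction starts with at most $h$ bidders. When an object is first touched, a bidder takes an empty slot and releases nobody. So at most $h$ objects are touched. A token whose potential has changed is either one of the at most $h$ current bidders or is at a touched object. Including slots, at most $h+4Ch$ vertices change potential.

An untouched object has $P_j\equiv0\pmod W$, so rounding does not empty it. A touched object is emptied for at most one value of $s$. Therefore, in any auction that touches at most $4h$ objects, rounding unassigns at most $2C\cdot4h/(W-1)=h/16$ tokens.

Loads do not decrease during the forward auction. After its rounding, we thus have $\delta_t\le\delta_{t-1}\le h+h/16\le2h$. So the reverse auction starts with at most $2h$ bidders, and at most $2h$ objects start with load at most $c_j-t$. Every other object starts with more than $c_j-t$ slots, all full. When it is first touched, it loses a token and the vacated slot is deleted, which reduces the number of bidders by one. Hence at most $4h$ objects are touched, and they have at most $8Ch$ slots. A token whose potential has increased is at a touched object from then on. There are at most $8Ch$ such tokens.
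\end{proof}

\begin{claim}\label{clm:steps}
Each auction stops after $O(C^3L^2)$ steps.
\end{claim}

\begin{proof}
Write $c(X)=\sum_{j\in X}c_j$ and let $H=4CL$, so that $(1+1/C)^H\ge n^4>c(O)$. Let $\rho=\max_j|p_j|$ at the start of the auction. We show that after every step,
\begin{equation}\label{eq:range}
|P_j|\le W\rho+H(W+1)\qquad\text{for all }j.
\end{equation}

In the forward auction, slot potentials only increase. Let $X_\theta=\{j:P_j>\theta\}$ and suppose $\theta\ge W\rho$. Every slot of an object $j\in X_\theta$ has been selected and is full. So $j$ holds $c_j+t\ge(1+1/C)c_j$ tokens. By \eqref{eq:cs}, each such token $u$ has $e(u)\in X_{\theta-W-1}$. It follows that
\[
c(X_{\theta-W-1})\ge(1+1/C)\,c(X_\theta).
\]
If $X_{W\rho+H(W+1)}$ were nonempty, $H$ applications would give $c(X_{W\rho})>c(O)$, a contradiction.

In the reverse auction, slot potentials only decrease. Let $Y_\theta=\{j:P_j<\theta\}$ and suppose $\theta\le-W\rho-W-1$. A token $u$ with $e(u)\in Y_\theta$ has
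\[
y_u\ge-P_{e(u)}>-\theta>W(\rho+1).
\]
Its potential has therefore increased, so it is paired with some slot $v$. This slot has $y_v\le W+1-y_u<\theta+W+1$, and thus $u$ is at an object of $Y_{\theta+W+1}$. Every object $j$ in that set has $P_j<-W\rho$, so one of its slots has bid. It therefore has only $c_j-t\le c_j/(1+1/C)$ slots. Hence
\[
c(Y_{\theta+W+1})\ge(1+1/C)\,c(Y_\theta).
\]
As before, $Y_{-W\rho-H(W+1)}$ must be empty. This proves \eqref{eq:range}.

Consequently, an auction and its rounding increase $\max_j|p_j|$ by at most $2H$. There are at most $2T$ auctions, so $|P_j|\le WR$ throughout the algorithm, where $R=4TH=O(CL^2)$.

Next, every potential has absolute value at most $W(R+2)$. This holds initially. The lower bounds follow from $y_v\ge P_j$ and $y_u\ge-P_{e(u)}$. For the upper bounds, a potential increases only at an endpoint of a tight edge. If such an edge joins $u$ to a slot $v$ of $j$, then $y_v=P_j$ and $y_u\le W-P_j$.

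Within an auction each potential moves in only one direction. By Claim~\ref{clm:local}, the total movement is at most $16Ch\cdot2W(R+2)$. The movement in a step equals the number of bidders, which exceeds $h/8$. So there are at most $256CW(R+2)=O(C^3L^2)$ steps.
\end{proof}

\begin{claim}\label{clm:maximal}
Initializing an auction, or performing one step, takes $O(L^2)$ expected probe rounds.
\end{claim}

\begin{proof}
To initialize $y_u$, use binary search to find the cheapest acceptable object and the cheapest object of value one.

For a token $u$, a set $V$ of slots, and $z\in\{0,1\}$, let $S_z$ be the set of objects having a slot $v\in V$ with $y_u+y_v=Wz$. Then $u$ has a tight edge to $V$ exactly when, for some $z$, the probe on $S_z$ returns $z$. Here we use that slacks are nonnegative. Binary search along a random ordering therefore samples a uniform tight neighbor in $V$ with $O(L)$ probes.

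We build the maximal matching by the standard method of random proposals (see, e.g., \cite{DNO}). In the graph of tight edges incident to bidders, every non-isolated token independently proposes to a uniform neighbor. Each slot that receives proposals accepts one. We remove the matched vertices and repeat.

Call a slot heavy if it expects at least $1/2$ proposals. It is then removed with probability at least $1-e^{-1/2}>1/3$. If at least half of a token's neighbors are heavy, the token loses at least $1/6$ of its edges in expectation. Otherwise, with probability at least $1/4$ it is the only proposer at a slot that is not heavy, and it loses all its edges. The graph has polynomially many edges, so $O(L)$ repetitions suffice in expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Consider phase $t$. No object has more than $c_j+t$ slots, so the upper bound on loads is maintained. The forward auction leaves at most $h/8$ tokens unassigned, and the reverse auction unassigns none. Accounting for both roundings, the phase ends with
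\[
\alpha\le \frac h8+\frac{2h}{16},\qquad \delta_t\le\frac h8+\frac h{16}.
\]
So its defect is at most $h/2$. The initial defect is $2|U|\le2n^3<2^T$, and hence the defect is zero after some phase $t\le T$. At that point all tokens are assigned and $|\ell_f(j)-c_j|\le t$ for all $j$. Claims~\ref{clm:steps} and~\ref{clm:maximal} bound the expected number of probe rounds by $2T\cdot O(C^3L^2)\cdot O(L^2)=O(C^3L^5)$.
\end{proof}

\subsection{Eliminating trading cycles}\label{sec:cycles}

We now return to rankings. A token $u$ \emph{envies} an object $k$ if $k\succ_u f(u)$. We seek labels on objects such that all envy points to strictly larger labels. Each application of Lemma~\ref{lem:prices} refines the labels and shrinks the set of objects that violate this condition for each token.

\begin{lemma}\label{lem:improve}
Suppose each agent has $K$ tokens. Let $b_j\ge0$ be integers with $C:=\max_jb_j+3\Delta\le n^2$, and let $e$ be an assignment with $\ell_e(j)\le b_j$ for all $j$. In $O(KC^3L^6)$ expected rounds, one can find an assignment $f$ and labels $\pi_j$ from a totally ordered set such that:
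\begin{enumerate}[label=(\alph*)]
\item $f(u)\succeq_u e(u)$ for every token $u$;
\item $\ell_f(j)\le b_j+3\Delta$ for every object $j$;
\item if $u$ envies $k$, then $\pi_k>\pi_{f(u)}$ and $\ell_f(k)\ge b_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $f=e$ and add dummy tokens until each object $j$ has load $b_j+2\Delta$. Labels are integer sequences, compared lexicographically, and are initially empty. We maintain two invariants:
\begin{enumerate}[label=(\roman*)]
\item if a real token $u$ envies $k$, then $\pi_k\ge\pi_{f(u)}$;
\item every dummy token is at an object of minimum label.
\end{enumerate}
For a real token $u$, let $E_u=\{k:k\succ_u f(u),\ \pi_k=\pi_{f(u)}\}$.

We perform $D$ iterations. In each, we form a binary market with the current $f$ as its initial assignment. A real token $u$ has $A_u=E_u\cup\{f(u)\}$. If $E_u\ne\emptyset$, we sample a uniform \emph{pivot} $g_u\in E_u$ and set $w_u(k)=1$ exactly when $k\succeq_u g_u$. Otherwise $w_u=0$. A dummy token accepts all objects of minimum label and values them at zero. We apply Lemma~\ref{lem:prices} to obtain $(p,f')$, replace $f$ by $f'$, and append $p_j$ to each label $\pi_j$.

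Each iteration changes each load by at most $T$. So loads stay in $[b_j+\Delta,b_j+3\Delta]$, and Lemma~\ref{lem:prices} always applies. Real tokens never move to worse objects. This gives (a) and (b).

A dummy token receives a cheapest object among those of minimum old label, so (ii) is preserved. For (i), suppose $k\succ_u f'(u)$. Then $k\succ_u f(u)$, and $f'(u)$ has the same old label as $f(u)$. Either $k$ already had a strictly larger label, or $k\in E_u$. In the latter case, since $u$ demands $f'(u)$,
\[
p_k-p_{f'(u)}\ge w_u(k)-w_u(f'(u))\ge0.
\]
This proves (i). It also shows that the new labels of $k$ and $f'(u)$ can be equal only if $w_u(k)=w_u(f'(u))$. Therefore, the new $E_u$ is a subset of the old one and lies entirely above or entirely below $g_u$ in $u$'s ranking.

The larger of the two sides of a uniform pivot has expected size at most $\frac34|E_u|$. After $D$ iterations, the expected value of $\sum_u|E_u|$ is thus at most $n^4(3/4)^{12L}\le1/2$. We test whether every $E_u$ is empty, using one query per token, and restart from $e$ if not. The expected number of attempts is at most two.

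After a successful attempt, all envy points to strictly larger labels. In particular, an envied object does not have minimum label, so it holds no dummy token. Deleting the dummy tokens now gives (c).

To probe a real token $u$ on $S$, we restrict $S$ to the objects with the label of $f(u)$ and make two queries, with reference objects $f(u)$ and $g_u$. Dummy tokens need no queries. So a probe round costs $2K$ rounds. Sampling all pivots costs $O(KL)$ rounds. An attempt therefore takes $O(D\cdot KC^3L^5)$ expected rounds.
\end{proof}

\subsection{Elicitation to compute an NPO matching}\label{sec:elicit}

Lemma~\ref{lem:improve} may overload objects, but it never underloads an envied object. This lets us match most agents in such a way that none of them envies a leftover object. The remaining agents can then be handled separately.

\begin{lemma}\label{lem:round}
Suppose each agent has $K$ tokens, and $e$ is an assignment with all loads at most an integer $b$, where $b+3\Delta\le n^2$. In $O(K(b+\Delta)^3L^6+L^{15})$ expected rounds, one can elicit an NPO matching $M$ such that, for all $a_i$ and $o$,
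\[
\Pr[M(a_i)\succeq_i o]\ge
\frac{|\{u:u\text{ is a token of }a_i\text{ and }e(u)\succeq_i o\}|}{b+3\Delta}.
\]
\end{lemma}

\begin{proof}
Counting tokens gives $K\le b$. Apply Lemma~\ref{lem:improve} with $b_j=b$ for all $j$. At each object with more than $b$ tokens, keep a uniformly random set of $b$ of them. At other objects, keep all tokens. View each kept token as an edge between its agent and its object.

This bipartite multigraph has maximum degree at most $b$. By K\H{o}nig's edge-coloring theorem, its edges can be partitioned into $b$ partial matchings, and the partition can be found in polynomial time. Choose one of them, $M_1$, uniformly at random. Each token is in $M_1$ with probability at least
\[
\frac b{b+3\Delta}\cdot\frac1b=\frac1{b+3\Delta}.
\]
These events are disjoint for tokens of the same agent. By (a), every completion of $M_1$ satisfies the stated probability bound.

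Let $M_2$ be any Pareto optimal matching of the agents and objects left unmatched by $M_1$. We claim that $M_1\cup M_2$ is Pareto optimal. By (c), every object envied by a token has degree exactly $b$, so it is covered by $M_1$. Thus an agent matched by $M_1$ prefers to her own object only objects that are covered by $M_1$ and have larger labels. No trading cycle can contain such an agent. No trading cycle lies within $M_2$ either.

It remains to find $M_2$. Suppose $n'$ agents remain, and let $\Delta'$ be the value of $\Delta$ for $n'$. Start from any matching of this instance, place $3\Delta'$ tokens of each agent at her object, and use the construction above with $K=b=3\Delta'$. At least half of the tokens are kept, so the largest of the $b$ partial matchings has at least $n'/2$ edges. Fix that partial matching and recurse on the rest. The preceding paragraph shows inductively that the result is Pareto optimal. There are $O(L)$ levels of recursion, each taking $O(\Delta^4L^6)=O(L^{14})$ expected rounds.
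\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=b=\lceil3\Delta/\varepsilon\rceil$, place all tokens of $a_i$ at $M^0(a_i)$, and apply Lemma~\ref{lem:round}. Then
\[
\Pr[M(a_i)\succeq_i M^0(a_i)]\ge\frac K{K+3\Delta}\ge1-\varepsilon.
\]
The expected number of rounds is $O(\varepsilon^{-4}L^{14}+L^{15})$, and the computation between rounds takes polynomial time.
\end{proof}

\begin{corollary}\label{cor:pram}
Given the $n$ rankings explicitly, a Pareto optimal matching can be computed on a deterministic PRAM in $\mathrm{polylog}(n)$ depth and $n^2\,\mathrm{polylog}(n)$ work.
\end{corollary}

\begin{proof}
Use the recursion that finds $M_2$, taking $K=b$ to be the power of two in $[3\Delta,6\Delta)$. Choose each pivot as the median of $E_u$, so that no restart is needed. There are polylogarithmically many auction steps, each on a graph with $n^2\,\mathrm{polylog}(n)$ edges. A maximal matching can be found deterministically in polylogarithmic time with linearly many processors~\cite{IS}. The same holds for coloring a bipartite multigraph of maximum degree at most $b$ with $b$ colors when $b$ is a power of two, by repeated Euler splitting~\cite{LPV}. All other operations reduce to sorting and prefix sums.
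\end{proof}

\section{Fair and necessarily Pareto optimal matchings}

Applying Theorem~\ref{thm:main} to a uniformly random $M^0$ already gives every agent one of her top $k$ objects with probability at least $(1-\varepsilon)k/n$. We now consider a benchmark that adapts to the preferences.

\begin{definition}[probabilistic serial~\cite{BM}]
Regard each object as one divisible unit. During the time interval $[0,1]$, every agent eats her favorite remaining object at unit speed. The amount that she eats of an object is her probability of receiving it. Let $\tau_j\le1$ be the time at which $j$ runs out. Agent $a_i$ then receives an object at least as good as $o$ with probability
\[
\PS_i(o)=\max_{j\succeq_i o}\tau_j.
\]
\end{definition}

\begin{theorem}\label{thm:ps}
For every $\varepsilon\in(0,1)$, one can elicit an NPO matching $M$ in $O(\varepsilon^{-16}\log^{18}n)$ expected rounds such that $\Pr[M(a_i)\succeq_i o]\ge\PS_i(o)-\varepsilon$ for all $a_i$ and $o$.
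\end{theorem}

In particular, for any utilities in $[0,1]$ consistent with the rankings, each agent's expected utility is at least her probabilistic serial utility minus $\varepsilon$. The proof replaces continuous eating by a small number of batches. Many objects may run out in one batch, so we must show that errors do not accumulate for any single object.

\begin{proof}
Set
\[
\eta=\varepsilon/7,\quad \nu=\lceil2L/\eta\rceil,\quad t_0=\lceil\nu/\eta\rceil,\quad
\Gamma=\lceil t_0/\eta\rceil,\quad \kappa=\lceil3\Delta/\eta\rceil,\quad K=\Gamma\kappa.
\]
In each batch $t=1,\dots,\Gamma$, we place $\kappa$ new tokens of every agent. Let $z_j$ be the load of $j$ from earlier batches, and let $b_j=(K-z_j)_+$. Since $\sum_jb_j\ge nK-n(t-1)\kappa\ge n\kappa$, the new tokens have an assignment with loads at most $b_j$. We apply Lemma~\ref{lem:improve} to any such assignment and fix the result. By (b), all final loads are at most $b:=K+3\Delta\Gamma\le(1+\eta)K$.

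Let $\sigma_j$ be the first batch after which $j$ has total load at least $K$, or $\infty$ if there is none. By (c),
\begin{equation}\label{eq:batch}
\text{if a token of batch $t$ envies $k$, then }\sigma_k\le t.
\end{equation}

\begin{claim}\label{clm:ps}
Every object $j$ satisfies $\sigma_j/\Gamma\ge\tau_j-4\eta$.
\end{claim}

\begin{proof}
For $\lambda>0$, let $X_\lambda=\{j:\tau_j>\lambda(\sigma_j+t_0)/\Gamma\}$, and let $\gamma=1-1/t_0$. We show that
\begin{equation}\label{eq:growth}
|X_{\gamma\lambda}|\ge\lambda|X_\lambda|.
\end{equation}
Call a pair $(i,t)$ \emph{marked} if $a_i$ has a token of batch $t$ at some $j\in X_\lambda$ with $t\le\sigma_j$. Each $j\in X_\lambda$ receives at least $K$ tokens by batch $\sigma_j$. So at least $K|X_\lambda|/\kappa=\Gamma|X_\lambda|$ pairs are marked.

Take a marked pair $(i,t)$ with such an object $j$, and a time
\[
s\in\bigl(\lambda(t+t_0-1)/\Gamma,\ \lambda(t+t_0)/\Gamma\bigr).
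\]
Since $s<\tau_j$, under probabilistic serial $a_i$ eats some $k\succeq_i j$ at time $s$. If $k=j$, then $k\in X_\lambda\subseteq X_{\gamma\lambda}$. Otherwise $\sigma_k\le t$ by \eqref{eq:batch}, and
\[
\tau_k\ge s>\lambda(t+t_0-1)/\Gamma\ge\gamma\lambda(\sigma_k+t_0)/\Gamma.
\]
So again $k\in X_{\gamma\lambda}$. For a fixed agent, these time intervals are disjoint and each has length $\lambda/\Gamma$. Hence at least $\lambda|X_\lambda|$ units are eaten from $X_{\gamma\lambda}$, which proves \eqref{eq:growth}.

Suppose $X_{1+3\eta}\ne\emptyset$, and apply \eqref{eq:growth} $\nu$ times. All parameters used are at least $(1+3\eta)\gamma^\nu\ge(1+3\eta)(1-\eta)\ge1+\eta$. We obtain a set of at least $(1+\eta)^\nu\ge2^{\eta\nu}\ge n^2$ objects, a contradiction. Thus $\sigma_j/\Gamma\ge\tau_j/(1+3\eta)-t_0/\Gamma\ge\tau_j-4\eta$ for all $j$.
\end{proof}

Fix $a_i$ and $o$, and choose $j\succeq_i o$ with $\tau_j=\PS_i(o)$. By \eqref{eq:batch}, all tokens of $a_i$ in batches before $\sigma_j$ are at objects at least as good as $j$. By Claim~\ref{clm:ps} and $1/\Gamma\le\eta$, there are at least $(\tau_j-5\eta)K$ of them. Now apply Lemma~\ref{lem:round} to the assignment of all tokens. Since $b+3\Delta\le(1+2\eta)K$,
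\[
\Pr[M(a_i)\succeq_i o]\ge\frac{\tau_j-5\eta}{1+2\eta}\ge\PS_i(o)-7\eta.
\]
Finally, $K=O(L^3/\varepsilon^4)$. The batches take $\Gamma\cdot O(\kappa K^3L^6)=O(K^4L^6)$ expected rounds, and Lemma~\ref{lem:round} takes $O(K^4L^6+L^{15})$.
\end{proof}

\section{A lower bound on the number of rounds}

For the lower bound we allow arbitrary questions. In an \emph{$(r,\beta)$-protocol}, each agent sends $\beta\ge1$ bits in each of $r$ rounds. Her message may depend on her ranking, on all messages from earlier rounds, and on a shared random string. The output matching is determined by the messages and the random string.

\begin{theorem}\label{thm:lb}
If an $(r,\beta)$-protocol returns a Pareto optimal matching with probability at least $2/3$ on every profile, then $\beta=\Omega(n^{1/(2r+1)}/r^4)$. In particular, $\beta=\mathrm{polylog}(n)$ requires $r=\Omega(\log n/\log\log n)$.
\end{theorem}

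The proof follows the approach of Braverman and Oshman~\cite{BO}. Pareto optimality forces the protocol to learn something about an agent who is alone in liking an object. But she does not know that she is alone, and the protocol cannot afford to hear about every object that every agent likes. It must therefore rule out levels of popularity gradually.

\begin{proof}
Let $q=n^{1/(2r+1)}$. We may assume $q\ge2592r^4$, since otherwise the bound is trivial.

Call $m=\lfloor n/2\rfloor$ of the objects \emph{special}. A matrix $X\in\{0,1\}^{n\times m}$ defines a profile as follows. Agent $a_i$ ranks first the special objects $j$ with $X_{ij}=1$, then the non-special objects, and then the other special objects. Each group is in a fixed order. Let $S$ be the set of the $m$ agents who receive special objects. If column $j$ has its only $1$ in row $i$ and the output is Pareto optimal, then $a_i\in S$. Otherwise, $a_i$ and the holder of $j$ would both gain by swapping.

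Let $p_t=q^{1-2t}$. Draw independent uniform levels $Z_j\in\{1,\dots,r\}$ and, given these, independent entries $X_{ij}\sim\mathrm{Bernoulli}(p_{Z_j})$. Let $\Pi$ be the transcript and $\omega$ the shared string. We measure information in nats. By conditional independence,
\[
\sum_{i,j}I(X_{ij};\Pi\mid Z,\omega)\le rn\beta.
\]
Fix a column $j$ that contributes at most $3r\beta$ to this sum.

From now on, regard $X_i:=X_{ij}$ as the only input of $a_i$. Regard $(\omega,Z_{-j})$ as public randomness, included at the start of the transcript. Her other entries act as private randomness, which is independent across agents given the public randomness. Since $\Pr[Z_j=t]=1/r$, for every $t$ we have
\begin{equation}\label{eq:info}
\sum_i I(X_i;\Pi)\le J:=3r^2\beta
\quad\text{when the $X_i$ are i.i.d.\ }\mathrm{Bernoulli}(p_t).
\end{equation}

Given the inputs and the history before round $t$, the messages of round $t$ are independent, and the law of $a_i$'s message depends only on $X_i$ and the history. This holds because a history imposes a separate condition on each agent's input and private randomness. Denote the two laws by $\mu_{i,t}^0$ and $\mu_{i,t}^1$, defining them arbitrarily on impossible histories. Let $d_{i,t}=\mathsf h^2(\mu_{i,t}^0,\mu_{i,t}^1)$, where $\mathsf h^2(\mu,\mu')=1-\sum_z\sqrt{\mu(z)\mu'(z)}\in[0,1]$ is the squared Hellinger distance. We use the standard facts that $\mathsf h$ is a metric, that $\mathsf h^2$ is subadditive over products, that total variation distance is at most $\sqrt2\,\mathsf h$, and that KL divergence is at least $2\mathsf h^2$.

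\begin{claim}\label{clm:info}
If the $X_i$ are i.i.d.\ $\mathrm{Bernoulli}(p_t)$, then $\E\sum_iX_id_{i,t}\le8J$.
\end{claim}

\begin{proof}
Fix $i$, and let $a$ be the probability that $X_i=1$ given the history before round $t$. Then $\E[X_id_{i,t}]=\E[a\,d_{i,t}]$. Let $\bar\mu=a\mu_{i,t}^1+(1-a)\mu_{i,t}^0$. On a history with $a\le1/2$, the information that $a_i$'s next message carries about $X_i$ is at least
\[
2a\bigl(\mathsf h^2(\mu_{i,t}^1,\bar\mu)+\mathsf h^2(\mu_{i,t}^0,\bar\mu)\bigr)\ge a\,d_{i,t}.
\]
On a history with $a>1/2$, Pinsker's inequality and $p_t\le1/4$ show that the KL divergence of the posterior of $X_i$ from its prior is at least $1/8\ge a\,d_{i,t}/8$. The expectation of this divergence is the information that the history carries about $X_i$. By the chain rule, $\E[a\,d_{i,t}]\le8I(X_i;\Pi)$. Now apply \eqref{eq:info}.
\end{proof}

Let $\Pi^0$ be a run on the all-zero input, and call its round $t$ \emph{loud} if $\sum_i d_{i,t}(\Pi^0)>q^{2t}$. Consider any random input $X$ with $\Pr[X_i=1]=p$ for all $i$. Couple the run $\Pi^X$ with $\Pi^0$ by using the same public randomness and, while the histories agree, an optimal coupling of each round. Then $\Pi^0$ is independent of $X$. Given $X$ and a common history, the runs separate in round $t$ with probability at most $(2\sum_iX_id_{i,t})^{1/2}$. Independence and Jensen's inequality give
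\begin{equation}\label{eq:couple}
\Pr[\text{the runs first differ in round $t$, and $t$ is not loud}]\le\sqrt{2pq^{2t}}.
\end{equation}

Let $B_t$ be the event that $t$ is the first loud round. To bound its probability, take the $X_i$ i.i.d.\ $\mathrm{Bernoulli}(p_t)$ and let $Y=\sum_iX_id_{i,t}(\Pi^0)$. Given any $\Pi^0$ in $B_t$, the mean of $Y$ exceeds $q$ and its variance is at most its mean. By Chebyshev's inequality, $Y\ge q/2$ with conditional probability at least $1/2$.

By \eqref{eq:couple}, the probability that $B_t$ occurs and the runs separate before round $t$ is at most $r\sqrt{2/q}$. If they do not separate before round $t$, then $Y=\sum_iX_id_{i,t}(\Pi^X)$. By Claim~\ref{clm:info} and Markov's inequality, the latter sum reaches $q/2$ with probability at most $16J/q$. Therefore
\[
\Pr[B_t]\le32J/q+2r\sqrt{2/q}.
\]

Finally, let $X$ have a single $1$, in a uniformly random row $i^*$, so that $p=1/n=q^{-2r-1}$. In the run $\Pi^X$, we have $a_{i^*}\in S$ with probability at least $2/3$. In the run $\Pi^0$, which is independent of $i^*$, this probability is at most $1/2$. Using \eqref{eq:couple} once more,
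\[
\frac16\le\Pr[\Pi^X\ne\Pi^0]\le\sum_t\Pr[B_t]+r\sqrt{2/q}
\le\frac{96r^3\beta}q+3r^2\sqrt{2/q}.
\]
The last term is at most $1/12$, so $\beta\ge q/(1152r^3)$.
\end{proof}

\section{Discussion}

Exact Pareto optimality requires neither long reports nor a long sequence of turns, even with a guarantee for every agent. Our exponents are large, and the algorithms are not practical as stated. The main quantitative question is whether $O(\log n)$ rounds suffice with polylogarithmic messages.

The algorithms are also not designed to be strategyproof. It would be interesting to know whether any strategyproof and Pareto optimal rule, random priority in particular, can be elicited in polylogarithmically many rounds with short messages.

Finally, the proof uses both strict preferences and the freedom to postpone a small fraction of the agents. With ties, Pareto optimality contains maximum bipartite matching as a special case. With $\varepsilon=0$, Theorem~\ref{thm:main} would decide whether $M^0$ has a trading cycle, and hence whether an arbitrary directed graph is acyclic. Our method does not settle the round complexity of these two problems, or that of rank-maximal matching.

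\end{document}
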